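\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}[1]{\mathbb{S}_{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title[Quantifier elimination for geometric random graphs]{Explicit quantifier elimination for geometric random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Neria, Kaplan and Zou that geometric random graphs on dense independent subsets of a metric space are elementarily equivalent and have quantifier elimination, provided thickness is definable. The proof consists of one explicit rule for removing an existential quantifier, and needs no ultrapowers, saturation, games or compactness. The same rule applies to integer-distance free subsets of circles and of the complete Urysohn space, which were previously treated by separate arguments.
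\end{abstract}

\maketitle

\section{Introduction}

Bonato and Janssen \cite{BJ} associate a \emph{geometric random graph} with a countable dense subset $V$ of a metric space and a number $0<p<1$: each pair of points of $V$ at distance less than $1$ becomes an edge with probability $p$, independently of the other pairs. Whether the outcome is unique up to isomorphism depends delicately on the space. For typical $V$ it is unique in $(\RR^n,\ell_\infty)$ but not in the Euclidean plane \cite{BJ}, and on a circle of length $L>2$ it is unique exactly when $L$ is rational \cite{AS}.

Ben-Neria, Kaplan and Zou \cite{BKZ} showed that the first-order theory of the graph is much more robust. Their main theorem \cite[Theorem 3.3]{BKZ} gives elementary equivalence and quantifier elimination for a wide class of spaces. Its proof passes to countably saturated ultrapowers and extends partial maps there by realizing types. It ends with an Ehrenfeucht--Fra\"iss\'e game and a semantic criterion for quantifier elimination.

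The aim of this note is to prove that theorem directly. We write down a quantifier-free equivalent of each existential formula and verify it in the given graph. The equivalent does not depend on the graph, so elementary equivalence follows without any comparison of two structures.

Throughout, $(X,d)$ is a non-empty separable metric space with no isolated points, $B_r(s)$ is the open ball of radius $r$ about $s$, and graphs are simple. Randomness enters only through the next property, which geometric random graphs have almost surely \cite{BJ}.

\begin{defn}
A graph $G=(V,E)$ on a dense set $V\subseteq X$ is \emph{geometrically existentially closed (g.e.c.)} if the following hold.
\begin{itemize}
\item Adjacent vertices are at distance less than $1$.
\item Given $s\in V$ and disjoint finite sets $A,B\subseteq V\cap B_1(s)$, every neighbourhood of $s$ contains a vertex outside $A\cup B$ which is joined to all of $A$ and to none of $B$.
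\end{itemize}
\end{defn}

As in \cite{BKZ}, a subset of $X$ is \emph{thick} if its interior is non-empty, and \emph{thin} otherwise. Formulas have no parameters unless these are displayed, and $\top,\bot$ count as quantifier-free sentences. We write $\varphi(Y,\bar b)$ for the set of $a\in Y$ satisfying $\varphi(a,\bar b)$, and we use $\bar b$ also for the set of entries of the tuple $\bar b$.

In Section \ref{sec:circle} we look at thick sets on a circle, as an illustration of the general definitions. Section \ref{sec:main} contains the main theorem, Theorem \ref{thm:main}. Its proof occupies less than a page and uses nothing from the other sections. We then obtain the theorem on circles and the almost sure statement as corollaries. In Section \ref{sec:Urysohn} we turn to the Urysohn space, where one formula replaces the four-case verification of triangle inequalities in \cite[Theorem 6.1]{BKZ}. We do not revisit the results of \cite{BKZ} on recovering geometry from the theory or on burden.

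\begin{remark}
The framework and the theorems below are due to \cite{BKZ}; what is offered here is the proof. The observation that independence produces a thick set, in which g.e.c.\ produces a vertex, is already present in \cite[Claim 3.4]{BKZ}. Our rule is modelled on the classical quantifier elimination for the Rado graph. Its edge-free part is analogous to the description of the structure induced on a dense algebraically independent set \cite{BV,DMS}, with ``thick'' in place of ``infinite''. We also borrow two standard devices: infinitesimal test points \cite{LW} in Section \ref{sec:circle}, and Kat\v{e}tov's extension formula \cite{Ka} in Section \ref{sec:Urysohn}.

A different route, through ergodicity, is taken in \cite{Kr} and \cite[Example 3.1]{AFKP}. It gives an almost sure theory for each sampling measure, even in countable fragments of $L_{\omega_1,\omega}$. It does not give a statement about all g.e.c.\ graphs on all dense independent sets.
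\end{remark}

\section{Circles: a first example}\label{sec:circle}

Fix $L\in(2,\infty]$ and let $\Ss{L}=\RR/L\ZZ$ with the arc-length metric, where $\Ss{\infty}=\RR$. Write $C(u,v,w)$ if $u,v,w$ are distinct and in positive cyclic order. Let $\LL_C$ consist of the relations
\[
C_{z,t,k}(u,v,w):\iff C(u+z,v+t,w+k)\qquad(z,t,k\in\ZZ).
\]
Since $L>2$, we have
\begin{equation}\label{eq:circle}
\begin{aligned}
d(u,v)<1&\iff C(u-1,v,u+1),\\
u\neq v&\iff C(u,v,u+2)\lor C(u+1,v,u).
\end{aligned}
\end{equation}
A set $V\subseteq\Ss{L}$ is \emph{integer-distance free} if $u\neq v+z$ for all distinct $u,v\in V$ and all $z\in\ZZ$.

\begin{lem}\label{lem:circle}
Let $\varphi(x,y_1,\ldots,y_m)$ be a quantifier-free $\LL_C$-formula.
\begin{enumerate}
\item[(a)] If $V$ is integer-distance free, $\bar b\in V^m$ and $\varphi(V,\bar b)\not\subseteq\bar b$, then $\varphi(\Ss{L},\bar b)$ is thick.
\item[(b)] The set of $\bar b\in\Ss{L}^m$ for which $\varphi(\Ss{L},\bar b)$ is thick is defined by a quantifier-free $\LL_C$-formula $\varphi^*(\bar y)$.
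\end{enumerate}
\end{lem}

\begin{proof}
If $m=0$, then $\varphi$ defines $\emptyset$ or $\Ss{L}$ by translation invariance, and both parts are clear. Let $m>0$, let $N$ bound the absolute values of the indices $z,t,k$ in $\varphi$, and put $P_r=\{b_i+z:i\leq m,\ z\in\ZZ,\ |z|\leq r\}$. As $x$ moves, an atomic subformula of $\varphi(x,\bar b)$ can change its truth value only when some $x+t$ with $|t|\leq N$ meets $P_N$. So the truth value of $\varphi(x,\bar b)$ is constant on each component of $\Ss{L}\setminus P_{2N}$. This gives (a), because $V\setminus\bar b$ misses $P_{2N}$.

It also shows that $\varphi(\Ss{L},\bar b)$ is thick iff for some $q\in P_{2N+1}$ we have $\varphi(q+\epsilon,\bar b)$ for all small $\epsilon>0$. (The extra $1$ reaches the leftmost component when $L=\infty$.) Each $q+t+\epsilon$ sits immediately after $q+t$ in the cyclic order. Hence thickness depends only on the equalities and the cyclic order among the labelled points $b_i+z$ with $|z|\leq 3N+1$. There are finitely many such arrangements, and each is quantifier-free definable, using \eqref{eq:circle} for the equalities. This gives (b).
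\end{proof}

\section{Elementary equivalence}\label{sec:main}

For a general space, the two conclusions of Lemma \ref{lem:circle} become the hypotheses.

\begin{defn}[{\cite[Definition 3.1]{BKZ}}]
An $\LL$-structure $M$ is a \emph{defining structure} for $(X,d)$ if $X$ is a definable subset of some $M^n$ and the relation $d(x,y)<1$ is definable without parameters. In what follows, each of the variables $x,y_1,\ldots,y_m$ stands for a point of $X$.
\begin{itemize}
\item \emph{Thickness is definable} in $M$ if every $\LL$-formula $\phi(x,\bar y)$ admits an $\LL$-formula $\psi(\bar y)$ which holds of $\bar b\in X^m$ exactly when $\phi(X,\bar b)$ is thick.
\item A set $V\subseteq X$ is \emph{independent} if $V\cap\phi(X,\bar b)\subseteq\bar b$ whenever $\phi$ is an $\LL$-formula, $\bar b\in V^m$ and $\phi(X,\bar b)$ is thin.
\end{itemize}
\end{defn}

The language $\LL_{\ind}$ has a relation symbol $R_\phi$ for each $\LL$-formula $\phi$ in such variables, interpreted on $X$ by $\phi$. For $V\subseteq X$ let $V_{\ind}$ be the induced substructure. For a graph $G=(V,E)$ let $G_{\ind}$ be its expansion by $E$, in the language $\LL^E_{\ind}=\LL_{\ind}\cup\{E\}$.

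\begin{thm}[{\cite[Theorem 3.3]{BKZ}}]\label{thm:main}
Let $M$ be a defining structure for $(X,d)$ in which thickness is definable. If $G_1,G_2$ are g.e.c.\ graphs on dense independent sets $V_1,V_2\subseteq X$, then $(G_1)_{\ind}\equiv(G_2)_{\ind}$ in $\LL^E_{\ind}$. In particular $G_1\equiv G_2$ and $(V_1)_{\ind}\equiv(V_2)_{\ind}$. Furthermore, $(G_1)_{\ind}$ eliminates quantifiers in $\LL^E_{\ind}$, and $(V_1)_{\ind}$ eliminates quantifiers in $\LL_{\ind}$.
\end{thm}

We state the elimination for an arbitrary relational language, so that it also serves for circles and the Urysohn space.

\begin{prop}\label{prop:qe}
Let $X$ carry a structure in a relational language $\KK$, in which $d(x,y)<1$ is quantifier-free definable. Assign to each quantifier-free $\KK$-formula $\varphi(x,\bar y)$ a quantifier-free $\KK$-formula $\varphi^*(\bar y)$. Let $\mathcal G$ be the class of g.e.c.\ graphs $(V,E)$, with their induced $\KK$-structure, such that
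\begin{equation}\tag{$\dagger$}\label{eq:dagger}
\varphi(V,\bar b)\not\subseteq\bar b\quad\Longrightarrow\quad\varphi^*(\bar b)\quad\Longrightarrow\quad\varphi(X,\bar b)\text{ is thick}
\end{equation}
for all such $\varphi$ and all tuples $\bar b$ from $V$.

Then every $(\KK\cup\{E\})$-formula is equivalent, in all members of $\mathcal G$, to one and the same quantifier-free formula. The latter has no new free variables, and it mentions $E$ only if the original formula does. In particular, the members of $\mathcal G$ are elementarily equivalent.
\end{prop}

\begin{proof}
By induction on formulas and disjunctive normal form, it suffices to remove $\exists x$ from in front of a conjunction of literals in $x,\bar y$. The cases $x=y_i$ are handled by substitution. The relation $E$ is symmetric and irreflexive, and literals without $x$ can be moved outside the quantifier. We are left with
\begin{equation}\label{eq:exists}
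\exists x\Big(x\notin\bar y\ \land\ \varphi(x,\bar y)\ \land\ \bigwedge_{i\in I}x\mathrel{E}y_i\ \land\ \bigwedge_{j\in J}\neg\,x\mathrel{E}y_j\Big),
\end{equation}
where $\varphi$ is a quantifier-free $\KK$-formula. For each $k\in I\cup J$, split into the cases $d(x,y_k)<1$ and $d(x,y_k)\geq1$, and in the second case replace $x\mathrel{E}y_k$ by $\bot$. Thus we may assume that $d(x,y_k)<1$ is a conjunct of $\varphi$ for every $k\in I\cup J$. We claim that \eqref{eq:exists} is then equivalent to
\begin{equation}\label{eq:free}
\varphi^*(\bar y)\ \land\bigwedge_{i\in I,\ j\in J}y_i\neq y_j.
\end{equation}

Suppose $\bar b$ satisfies \eqref{eq:exists} in $(V,E)\in\mathcal G$. The first implication of \eqref{eq:dagger} gives $\varphi^*(\bar b)$. For $i\in I$ and $j\in J$ the witness is adjacent to $b_i$ and not to $b_j$, so $b_i\neq b_j$.

Conversely, suppose $\bar b$ satisfies \eqref{eq:free}. Let $O$ be the interior of $\varphi(X,\bar b)\setminus\bar b$. It is non-empty by the second implication of \eqref{eq:dagger}, since $X$ has no isolated points. Pick $s\in O\cap V$. The sets $A=\{b_i:i\in I\}$ and $B=\{b_j:j\in J\}$ are disjoint, and they lie in $B_1(s)$ because $\varphi(s,\bar b)$ holds. By g.e.c., some vertex in $O$ is joined to all of $A$ and none of $B$. This vertex witnesses \eqref{eq:exists}.

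Finally, a sentence is turned into a formula with no variables at all, whose truth value does not depend on $(V,E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\KK=\LL_{\ind}$. A quantifier-free $\KK$-formula $\varphi(x,\bar y)$ agrees on $X$ with an $\LL$-formula. Let $\psi(\bar y)$ define thickness for that formula and put $\varphi^*=R_\psi$ (or $\top$ or $\bot$, if $\bar y$ is empty). The second implication of \eqref{eq:dagger} holds by this choice, and the first is the definition of independence. So Proposition \ref{prop:qe} applies to $(G_1)_{\ind}$ and $(G_2)_{\ind}$. For formulas without $E$, it gives quantifier elimination for $(V_1)_{\ind}$.
\end{proof}

\begin{coro}[{\cite[Theorem 2.6]{BKZ}}]
Let $L\in(2,\infty]$. All g.e.c.\ graphs on dense integer-distance free subsets of $\Ss{L}$ have the same theory in $\LL_C\cup\{E\}$, and this theory eliminates quantifiers.
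\end{coro}

\begin{proof}
By \eqref{eq:circle} and Lemma \ref{lem:circle}, Proposition \ref{prop:qe} applies with $\KK=\LL_C$.
\end{proof}

\subsection{i.i.d.\ sets and spheres}
To return to random graphs, we recall the argument of \cite[Theorem 3.8]{BKZ}.

\begin{coro}\label{cor:iid}
Let $M$ be as in Theorem \ref{thm:main}, with $\LL$ countable. Let $\mu$ be a probability measure on $X$ such that open balls have positive measure, definable subsets of each $X^k$ are $\mu^k$-measurable, and thin definable subsets of $X$ are null. Then the geometric random graph on an infinite i.i.d.\ sample from $\mu$ almost surely satisfies a fixed complete theory, which depends neither on $\mu$ nor on $p$.
\end{coro}

\begin{proof}
Almost surely the sample meets every ball in a countable base, and so is dense. If $\psi$ defines thickness for $\phi$, then $\phi(x,\bar y)\land\neg\psi(\bar y)$ defines a null set, by Fubini's theorem. Almost surely no tuple of sample points with distinct indices lies in any of these countably many null sets. The sample is then independent, since repeated parameters can be absorbed by identifying variables. The graph is almost surely g.e.c., so Theorem \ref{thm:main} applies.
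\end{proof}

\begin{example}
Let $X\subseteq\RR^{n}$, $n\geq2$, be the sphere of radius $r$ about the origin, with the geodesic metric. The real field with constants for $r$ and $\cos(1/r)$ is a defining structure. Thickness is definable because it can be tested with Euclidean balls. By Tarski's quantifier elimination, a definable subset of $X$ is a finite union of sets $\{x\in X: f(x)=0,\ g_1(x)>0,\ldots,g_k(x)>0\}$ given by polynomials. Such a set is open in $X$ if $f$ vanishes on $X$, and has area zero otherwise. So Corollary \ref{cor:iid} applies to the uniform measure.
\end{example}

\section{Urysohn space}\label{sec:Urysohn}

Let $\UU$ be the complete Urysohn space. The only property of $\UU$ that we need is one-point extension.

\begin{fact}[\cite{Ur,Ka}]\label{fact:extension}
Suppose that $b_1,\ldots,b_m\in\UU$ and $r_1,\ldots,r_m>0$ satisfy $|r_i-r_j|\leq d(b_i,b_j)\leq r_i+r_j$ for all $i,j$. Then some $x\in\UU$ has $d(x,b_i)=r_i$ for all $i$.
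\end{fact}

\begin{lem}\label{lem:annuli}
Let $b_1,\ldots,b_m\in\UU$ and $0\leq l_i<u_i\leq\infty$. The open set
\[
O=\{x\in\UU: l_i<d(x,b_i)<u_i\text{ for all }i\}
\]
is non-empty iff
\begin{equation}\label{eq:annuli}
l_i-u_j<d(b_i,b_j)<u_i+u_j\qquad\text{for all }i,j.
\end{equation}
\end{lem}

\begin{proof}
Necessity is the triangle inequality. Conversely, \eqref{eq:annuli} is a finite list of strict inequalities, so it remains true with suitable real numbers $t_i<u_i$ in place of the $u_i$. Put
\[
r_i=\min_k\big(t_k+d(b_k,b_i)\big).
\]
Then $l_i<r_i\leq t_i<u_i$ and $|r_i-r_j|\leq d(b_i,b_j)$. If the minima for $r_i$ and $r_j$ are attained at $k$ and $k'$, then $t_k+t_{k'}>d(b_k,b_{k'})$ gives
\[
r_i+r_j>d(b_i,b_k)+d(b_k,b_{k'})+d(b_{k'},b_j)\geq d(b_i,b_j).
\]
Fact \ref{fact:extension} now provides a point of $O$.
\end{proof}

Call $V\subseteq\UU$ \emph{integer-distance free} if no two distinct points of $V$ are at integer distance. For $n\geq1$ let $C_n(x,y)$ mean $n-1<d(x,y)<n$, and put $\KK=\{C_n:n\geq1\}$. On such sets $V$, any comparison of $d(x,y)$ with an integer is expressed by a quantifier-free $\KK$-formula that does not depend on $V$. The same is therefore true of \eqref{eq:annuli} when the finite endpoints are integers.

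\begin{thm}[{cf.\ \cite[Section 6]{BKZ}}]
Let $G_1,G_2$ be g.e.c.\ graphs on dense integer-distance free sets $V_1,V_2\subseteq\UU$, regarded as $(\KK\cup\{E\})$-structures.
\begin{enumerate}
\item[(a)] $G_1\equiv G_2$, and their theory eliminates quantifiers.
\item[(b)] If $V_1,V_2$ are countable, then every finite partial isomorphism from $G_1$ to $G_2$ extends to an isomorphism. In particular $G_1\cong G_2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The relation $d(x,y)<1$ is defined by $x=y\lor C_1(x,y)$. Let $\varphi(x,\bar y)$ be quantifier-free in $C_1,\ldots,C_N$. Let $\beta$ range over the ways of choosing, for each $y_i$, an interval $(l_i,u_i)$ among $(0,1),\ldots,(N-1,N),(N,\infty)$. The conditions $l_i<d(x,y_i)<u_i$ decide all atomic subformulas involving $x$, and so reduce $\varphi$ to a quantifier-free formula $\varphi_\beta(\bar y)$. Let $\sigma_\beta(\bar y)$ be the quantifier-free formula expressing \eqref{eq:annuli}, and put $\varphi^*=\bigvee_\beta(\varphi_\beta\land\sigma_\beta)$. If $V$ is integer-distance free and $\bar b$ is from $V$, then every point of $V\setminus\bar b$ lies in the set $O$ given by some $\beta$. Thus the two directions of Lemma \ref{lem:annuli} give the two implications of \eqref{eq:dagger}, and Proposition \ref{prop:qe} applies.

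(b) By back-and-forth and symmetry, it is enough to extend a finite partial isomorphism $\bar a\mapsto\bar b$ to a given $a\in V_1\setminus\bar a$. Put $u_i=\lceil d(a,a_i)\rceil$ and $l_i=u_i-1$. By Lemma \ref{lem:annuli}, condition \eqref{eq:annuli} holds for $\bar a$. Being quantifier-free, it holds for $\bar b$ as well, so the set $O$ for $\bar b$ is non-empty. Apply g.e.c.\ at a point of $O\cap V_2$ to find $b\in O\cap V_2$ such that $b\mathrel{E}b_i\Leftrightarrow a\mathrel{E}a_i$ whenever $u_i=1$. When $u_i>1$ there is no edge on either side. Hence $\bar aa\mapsto\bar bb$ is a partial isomorphism.
\end{proof}

\begin{thebibliography}{AFKP}

\bibitem[AFKP]{AFKP} N.~Ackerman, C.~Freer, A.~Kruckman and R.~Patel, \emph{Properly ergodic structures}, arXiv:1710.09336.

\bibitem[AS]{AS} O.~Angel and Y.~Spinka, \emph{Geometric random graphs on circles}, arXiv:1912.06770.

\bibitem[BJ]{BJ} A.~Bonato and J.~Janssen, \emph{Infinite random geometric graphs}, Ann. Comb. \textbf{15} (2011), 597--617.

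\bibitem[BKZ]{BKZ} O.~Ben-Neria, I.~Kaplan and T.~Zou, \emph{The model theory of geometric random graphs}, arXiv:2303.11292.

\bibitem[BV]{BV} A.~Berenstein and E.~Vassiliev, \emph{Generic trivializations of geometric theories}, Math. Log. Q. \textbf{60} (2014).

\bibitem[DMS]{DMS} A.~Dolich, C.~Miller and C.~Steinhorn, \emph{Expansions of o-minimal structures by dense independent sets}, Ann. Pure Appl. Logic \textbf{167} (2016).

\bibitem[Ka]{Ka} M.~Kat\v{e}tov, \emph{On universal metric spaces}, in: General Topology and its Relations to Modern Analysis and Algebra VI (Prague, 1986), Heldermann, 1988, 323--330.

\bibitem[Kr]{Kr} A.~Kruckman, \emph{Infinitary limits of finite structures}, Ph.D. thesis, University of California, Berkeley, 2016.

\bibitem[LW]{LW} R.~Loos and V.~Weispfenning, \emph{Applying linear quantifier elimination}, Comput. J. \textbf{36} (1993), 450--462.

\bibitem[Ur]{Ur} P.~Urysohn, \emph{Sur un espace m\'etrique universel}, Bull. Sci. Math. \textbf{51} (1927), 43--64 and 74--90.

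\end{thebibliography}

\end{document}
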